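\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Hs}{\mathbf{H}^{-\mathbf{s}}}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
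\allowdisplaybreaks

\begin{document}
\title[LDP for the Planar Coulomb Gas at All Temperatures]{Large Deviations for the Planar Coulomb Gas with Vanishing Noise: All Temperatures and a Dynamical Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles in the plane with mean field Coulomb repulsion and noise intensity $\eps_N\to0$. Suppose that the initial data converge together with their energy and that the inverse temperature $2/(N\eps_N^2)$ has a limit $\beta\in[0,\infty]$. We prove a large deviation principle, with matching bounds at every path, for the empirical measure process and its stochastic current. For Lipschitz interactions, Orrieri and Budhiraja--Conroy found a rate function that is insensitive to how fast the noise vanishes. For the Coulomb interaction this fails. Besides the usual quadratic cost, the rate function charges mass that sits on curves, at a price $\kappa(\beta)$ determined by the ground state energy of a many-body Hamiltonian in a thin rectangle. This price undergoes a phase transition: it is constant up to a critical value $\beta_c\in[2\sqrt2,\infty)$, strictly decreasing afterwards, and asymptotic to $4/\beta$. The proofs use Menger curvature and the David--L\'eger rectifiability theorem.
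\end{abstract}

\maketitle

\section{Introduction}

Let $W_1,W_2,\ldots$ be independent planar Brownian motions and let $k(z)=z/|z|^2$. The Langevin dynamics of the planar Coulomb gas is the system
\begin{equation}\label{eq:model}
dX_i^N(t)=\frac1N\sum_{j\ne i}k\big(X_i^N(t)-X_j^N(t)\big)\,dt+\eps_N\,dW_i(t),\qquad 1\le i\le N,\quad 0\le t\le T.
\end{equation}
It is reversible with respect to $\prod_{i<j}|x_i-x_j|^{\beta_N}dx$, where $\beta_N=2/(N\eps_N^2)$. The scaling of random matrix theory, in which $\beta_N$ is constant, is therefore one of the regimes where $\eps_N\to0$. We study large deviations, at speed $a_N=N/\eps_N^2=\beta_NN^2/2$, of the empirical measure process and the stochastic current
\[
V^N_t=\frac1N\sum_{i=1}^N\delta_{X_i^N(t)},\qquad
\il\sJ^N,\varphi\ir=\frac1N\sum_{i=1}^N\int_0^T\varphi\big(t,X_i^N(t)\big)\circ dX_i^N(t).
\]

For a Lipschitz mean field drift $b(x,V)$, this joint limit was analyzed by Orrieri \cite{Orr} and by Budhiraja and Conroy \cite{BC}; see also \cite{Pes}. They prove a large deviation principle (LDP) in which a path $V$ with current $vV$ costs $\frac12\int_0^T\il V_t,|v-b(\cdot,V_t)|^2\ir dt$, whatever the rate at which $\eps_N$ vanishes. For Dyson Brownian motion on the line, the LDP of \cite{CDG,GZ} has a rate function of the same type. In higher dimensions, the results for singular forces in \cite{CG,HC,HHMT} require noise of fixed intensity, and it is noted in \cite{HC} that the estimates used there are lost when the noise vanishes. For the confined version of \eqref{eq:model}, well-posedness is proved in \cite{BCF}, and the equilibrium LDP has one and the same rate function throughout the range treated in \cite{CGZ}. Mean field limits of the noiseless system towards regular solutions are obtained in \cite{Ser}.

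We prove the full LDP for \eqref{eq:model} whenever $\eps_N\to0$ and $\beta_N\to\beta\in[0,\infty]$. Up to subsequences, this covers every way in which the noise can vanish. Where it is finite, the rate function equals
\begin{equation}\label{eq:introrate}
I_\beta(V,vV)=\frac12\int_0^T\il V_t,|v-F_{V_t}|^2\ir\,dt+\frac{\pi^2}{6}\,\kappa(\beta)\int_0^T\il V_t,\theta_{V_t}^2\ir\,dt .
\end{equation}
Here $F_\nu$ is the Coulomb force of $\nu$ on itself and $\theta_\nu$ is the mass of $\nu$ per unit length. The second term sees only mass carried by curves. We show that $\kappa=1$ up to a finite critical value $\beta_c$, and that $\kappa$ then decreases strictly to $0$, with $\kappa(\beta)\sim4/\beta$. So the rate function depends on the relative speed of the two limits, and this dependence is not analytic. We do not have a closed formula for $\beta_c$, or for $\kappa$ on $(\beta_c,\infty)$.

The following picture is not used in the proofs but may explain the result. A row of charges is unstable, and there are two simple ways to keep it near a curve. One can let it thicken and push against the mean field force inside the layer, which has a cost of order $a_N$. Or one can hold each particle near its unstable equilibrium, which has a cost of order $N^2$. The first strategy gives $\kappa=1$ and the second gives $\kappa\approx4/\beta$.

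The proof starts by splitting the action into an energy difference, a kinetic term and a squared force, as in \cite{GZ} and in the theory of gradient flows \cite{SS}. The squared force and the Fisher information combine into the Calogero--Marchioro Hamiltonian \cite{CM,KR}. We compute its $\Gamma$-limit using Melnikov's identity \cite{Mel} and the David--L\'eger theorem \cite{Leg}. The continuum counterpart of this computation at $\beta=\infty$ is a formula of Tolsa and Verdera \cite{TV}.

The main difficulty is the lower bound. When $\beta>\beta_c$, absolutely continuous paths do not approximate a general path in cost: on them $I_\beta$ agrees with $I_0$, which is lower semicontinuous and in general larger. One therefore has to steer correlated microscopic states along a path with no regularity. This is made possible by Lemma \ref{lem:connect}, which joins any two states of bounded energy at a cost controlled by their mean square distance.

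\subsection{Organization.} Section \ref{sec:prelim} contains the assumptions, the rate function and the results. In Section \ref{sec:laplace} the LDP is deduced from several key lemmas. These lemmas and the phase transition are proved in Section \ref{sec:key}. Three geometric lemmas are proved in the Appendix.

\subsection{Notation.} We identify $\R^2$ with $\mathbb C$. Discs $B(x,r)$ are closed and $\sH^1$ is length measure. The Wasserstein space of order $p$ is $\sP_p$, and $\sX\doteq C([0,T],\R^2)$, $\sV\doteq C([0,T],\sP_1(\R^2))$. For $x\in(\R^2)^n$, even when $n\neq N$, we put
\[
x_{ij}\doteq x_i-x_j,\qquad g(x)\doteq\min_{i\ne j}|x_{ij}|,\qquad \mu_x\doteq\frac1N\sum_i\delta_{x_i},\qquad |x|_N^2\doteq\frac1N\sum_i|x_i|^2 .
\]
A rate function has compact sublevel sets. Constants $C$ do not depend on $N$. We often omit the index $N$ from $\eps_N$ and $X^N$.

\section{Preliminaries and Main Result}\label{sec:prelim}

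For configurations of distinct points define
\[
U(x)\doteq\sum_i\Big|\sum_{j\ne i}k(x_{ij})\Big|^2,\qquad K_i(x)\doteq\frac1N\sum_{j\ne i}k(x_{ij}),\qquad D_N\doteq|K|_N^2=N^{-3}U.
\]
The energies of a configuration and of a measure $\nu\in\sP_1(\R^2)$ are
\[
\sE_N(x)\doteq-\frac1{2N^2}\sum_{i\ne j}\log|x_{ij}|,\qquad \sE(\nu)\doteq-\frac12\iint\log|x-y|\,\nu(dx)\nu(dy).
\]
Let $\sE^\sigma$ be obtained from $\sE$ by replacing $\log|z|$ with $\log\sigma+\frac12(|z|^2/\sigma^2-1)$ on $\{|z|<\sigma\}$. It is Lipschitz on $\sP_1$, it increases to $\sE$ as $\sigma\downarrow0$, and
\begin{equation}\label{eq:Elower}
\sE_N(x)\ge\sE^\sigma(\mu_x)-C_\sigma/N,\qquad \sE_N(x)\ge-\frac1N\sum_i|x_i| .
\end{equation}

On $\{g>0\}$ we have $K=-N\nabla\sE_N$, $\Delta\sE_N=0$ and $x\cdot K=(N-1)/2$. The generator $\mathcal L$ of \eqref{eq:model} thus satisfies
\begin{equation}\label{eq:lyap}
\mathcal L\sE_N=-D_N,\qquad \mathcal L|x|_N^2\le3\quad(\eps\le1).
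\end{equation}
The function $\sE_N+|x|_N^2$ has compact sublevel sets in $\{g>0\}$. Hence, as in \cite{BCF}, there is a unique solution and it has no collisions. By It\^o's formula, each moment of $\sup_{t\le T}|X(t)|_N$ is bounded in terms of $|X(0)|_N$, uniformly in $N$.

\subsection{Main Conditions.} The following are assumed throughout.

\begin{condition}\label{cond:noise}
$0<\eps_N\le1$, $\eps_N\to0$, and $\beta_N\to\beta\in[0,\infty]$.
\end{condition}

\begin{condition}\label{cond:init}
$X^N(0)=x^N$ is deterministic with distinct points, $\mu_{x^N}\to\mu_0$ in $\sP_2(\R^2)$, and $\sE_N(x^N)\to\sE(\mu_0)<\infty$.
\end{condition}

Every $\mu_0\in\sP_2$ of finite energy can occur, since almost every i.i.d.\ sample from it satisfies Condition \ref{cond:init}.

\subsection{Stochastic Currents} Fix $s_1\in(\frac12,1)$ and $s_2>2$. Let $\Hs$ be the dual of $H^{s_1}((-1,T+1),H^{s_2}(\R^2,\R^2))$, with its norm topology. Test fields $\varphi$ are smooth and compactly supported. Let $P^0$ be the law of $x^N+\eps W$, and let $\mu^N\doteq N^{-1}\sum_i\delta_{X_i}\in\sP_1(\sX)$.

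We use \cite[Theorems 2.1 and 2.3(i)]{BC} with zero drift and identity diffusion matrix. They state that under $P^0$ the current has a realization $\sJ^N\in\Hs$, and that $(\mu^N,\sJ^N)$ satisfies the large deviation upper bound on $\sP_1(\sX)\times\Hs$ with speed $a_N$ and a rate function $I^{\rm free}$. If $I^{\rm free}(\Pi,\sJ)<\infty$, then $\Pi$ has initial law $\mu_0$, is carried by absolutely continuous paths, and
\begin{equation}\label{eq:free}
\int\!\!\int_0^T|\dot\gamma|^2dt\,\Pi(d\gamma)<\infty,\qquad \il\sJ,\varphi\ir=\int\!\!\int_0^T\varphi(t,\gamma(t))\cdot\dot\gamma(t)\,dt\,\Pi(d\gamma).
\end{equation}
The law $P$ of \eqref{eq:model} is equivalent to $P^0$ by \eqref{eq:girsanov} below, so $\sJ^N$ is defined under $P$ as well.

\subsection{Rate Function} The Menger curvature $c(x,y,z)$ is the inverse radius of the circle through $x,y,z$, and is $0$ if two of the points coincide. It equals four times the area of the triangle divided by the product of its sides. In particular $c\le2/\diam\{x,y,z\}$. Melnikov's identity \cite{Mel} for distinct points is
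\begin{equation}\label{eq:mel}
\sum_{\rm cyclic}k(x-y)\cdot k(x-z)=\tfrac12c(x,y,z)^2 .
\end{equation}
It shows that $U$ is a sum of nonnegative terms:
\begin{equation}\label{eq:U}
U(x)=\sum_{i\ne j}|x_{ij}|^{-2}+\frac16\sum_{i,j,l}c(x_i,x_j,x_l)^2 .
\end{equation}
For a finite measure $\nu$ let
\[
c^2(\nu)\doteq\iiint c^2\,d\nu^{\otimes3},\qquad\theta_\nu(x)\doteq\limsup_{r\to0}\frac{\nu(B(x,r))}{2r},\qquad\Theta(\nu)\doteq\int\theta_\nu^2\,d\nu .
\]

A \emph{state} is a random vector $Y\in(\R^2)^n$ with density $\psi^2$, where $0\le\psi\in H^1(\R^{2n})$. We identify $Y$ with $\psi$. For $\beta\in(0,\infty]$ and $R_\eta\doteq(0,1)\times(-\eta,\eta)$ define
\[
\sQ_\beta(\psi)\doteq\int\Big(\frac4{\beta^2}|\nabla\psi|^2+U\psi^2\Big)dx,\qquad
\lambda_n(\beta,\eta)\doteq\inf\big\{\sQ_\beta(\psi):\psi\in H^1_0(R_\eta^n)\text{ a state}\big\},
\]
and
\begin{equation}\label{eq:cell}
e(\beta)\doteq\sup_{\eta>0}\,\liminf_{n\to\infty}\frac{\lambda_n(\beta,\eta)}{n^3}.
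\end{equation}
The supremum is the limit as $\eta\downarrow0$. Put $e(0)\doteq2\pi^2/3$, and for $\beta\in[0,\infty]$ let
\[
\kappa(\beta)\doteq\frac{3}{\pi^2}e(\beta)-1,\qquad\sD_\beta(\nu)\doteq\tfrac16c^2(\nu)+e(\beta)\Theta(\nu).
\]

Call $(V,\sJ)\in\sV\times\Hs$ \emph{admissible} if $V_0=\mu_0$ and there is $v\in L^2(V_t\,dt)$ such that $\il\sJ,\varphi\ir=\int_0^T\il V_t,\varphi\cdot v\ir dt$ for all $\varphi$ and $\partial_tV+\dv(vV)=0$ in distributions. For such a pair define
\begin{equation}\label{eq:rate}
I_\beta(V,\sJ)\doteq\sE(V_T)-\sE(\mu_0)+\frac12\int_0^T\Big(\il V_t,|v|^2\ir+\sD_\beta(V_t)\Big)dt .
\end{equation}
For all other pairs let $I_\beta\doteq\infty$.

\subsection{Main Results}

\begin{theorem}[LDP]\label{thm:main}
Under Conditions \ref{cond:noise} and \ref{cond:init}, $I_\beta$ is a rate function on $\sV\times\Hs$, and the following hold.
\begin{enumerate}[(i)]
\item For each closed set $F$, $\ \limsup_N a_N^{-1}\log P((V^N,\sJ^N)\in F)\le-\inf_FI_\beta$.
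\item For each open set $G$, $\ \liminf_N a_N^{-1}\log P((V^N,\sJ^N)\in G)\ge-\inf_GI_\beta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Phase transition]\label{thm:kappa}
The function $\kappa$ is continuous on $[0,\infty]$. There is $\beta_c\in[2\sqrt2,\infty)$ such that $\kappa=1$ on $[0,\beta_c]$ and $\kappa$ is strictly decreasing on $[\beta_c,\infty]$. Moreover $\kappa(\infty)=0$,
\[
\kappa(\beta)\ge\frac{4\sqrt{\beta^2-4}}{\beta^2}\quad\text{for }2\sqrt2\le\beta<\infty,\qquad\text{and}\qquad\lim_{\beta\to\infty}\beta\kappa(\beta)=4 .
\]
\end{theorem}

The next result connects \eqref{eq:rate} with \eqref{eq:introrate}. Identity \eqref{eq:TV} is due to Tolsa and Verdera \cite{TV} for measures of linear growth. We include a proof in the generality needed here.

\begin{prop}\label{prop:equiv}
If $\nu\in\sP_2(\R^2)$ and $\sD_\beta(\nu)<\infty$, there is a unique $F_\nu\in L^2(\nu)$ such that
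\[
\il\nu,F_\nu\cdot\varphi\ir=\frac12\iint k(x-y)\cdot(\varphi(x)-\varphi(y))\,\nu(dx)\nu(dy)
\]
for all bounded Lipschitz $\varphi$. It satisfies
\begin{equation}\label{eq:TV}
\il\nu,|F_\nu|^2\ir=\tfrac16c^2(\nu)+\tfrac{\pi^2}3\Theta(\nu).
\end{equation}
For every admissible pair with $\int_0^T\sD_\beta(V_t)dt<\infty$, $I_\beta$ is given by \eqref{eq:introrate}.
\end{prop}

A measure with $\Theta(\nu)=0$ vanishes on sets of finite length. The three results therefore have the following consequence.

\begin{corollary}\label{cor:select}
If $\beta<\infty$, the distance from $(V^N,\sJ^N)$ to the compact set $\{I_\beta=0\}$ tends to $0$ in probability. Each element of this set solves $\partial_tV+\dv(F_VV)=0$, and for a.e.\ $t$ the measure $V_t$ charges no rectifiable curve.
\end{corollary}

It is observed in \cite[Section 1.4]{BCF} that the limit equation allows a measure that starts on a line to stay on it. By Corollary \ref{cor:select}, the particles do not follow these solutions at any finite $\beta$.

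\begin{remark}
Let $x^N$ be the $N$th roots of unity and $V_t$ the uniform law on the circle of radius $\sqrt{1+t}$. This path solves the limit equation. With the radial current, its cost is $\frac1{24}\kappa(\beta)\log(1+T)$. For these initial data the rate functions $I_\beta$, $\beta\in[\beta_c,\infty]$, are thus all different.
\end{remark}

\begin{remark}
The process $e^{-t}X((e^{2t}-1)/2)$ solves \eqref{eq:model} with the additional drift $-X_i$. For $\beta_N=2$ its invariant law is the Ginibre ensemble. The contraction principle gives an LDP for its empirical measure process at every $\beta$.
\end{remark}

\section{Change of Measure and Laplace Asymptotics}\label{sec:laplace}

\subsection{The Hamiltonian and its Limit} There are no collisions under $P$ or $P^0$, and $\sE_N$ is harmonic. Girsanov's theorem, localized to compact subsets of $\{g>0\}$, and It\^o's formula therefore give
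\begin{equation}\label{eq:girsanov}
\frac{dP}{dP^0}=\exp\Big\{-a_N\Big(\sE_N(X(T))-\sE_N(x^N)+\frac12\int_0^TD_N(X(t))\,dt\Big)\Big\}.
\end{equation}
The quadratic form attached to this Feynman--Kac weight is
\[
H_N(\psi)\doteq N^{-3}\sQ_{\beta_N}(\psi)=\int\Big(\frac{\eps^4}N|\nabla\psi|^2+D_N\psi^2\Big)dx .
\]
The next two lemmas identify its limit. They are proved in Sections \ref{sec:liminf} and \ref{sec:recovery}.

\begin{lemma}\label{lem:liminf}
Let $\nu\in\sP_1(\R^2)$ and $\Lambda<\sD_\beta(\nu)$. There is an open neighborhood $O$ of $\nu$ such that, for all large $N$, $H_N(Y)\ge\Lambda$ for every $N$-particle state with $\mu_Y\in O$ a.s.
\end{lemma}

\begin{lemma}\label{lem:recovery}
Let $y^N\in(\R^2)^N$ satisfy $\mu_{y^N}\to\nu$ in $\sP_2(\R^2)$, with $\sD_\beta(\nu)<\infty$. There are states $Y^N$ such that $|Y^N-y^N|_N\to0$ in $L^\infty$ and $\limsup_NH_N(Y^N)\le\sD_\beta(\nu)$.
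\end{lemma}

\subsection{Tightness Properties.}

\begin{lemma}\label{lem:tight}
For each $L<\infty$ there is a compact set $\Gamma_L\subset\{I^{\rm free}<\infty\}$ such that
\[
\limsup_Na_N^{-1}\log P((\mu^N,\sJ^N)\notin G)\le-L\qquad\text{for every open }G\supset\Gamma_L .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:girsanov} and \eqref{eq:Elower}, $E^0(dP/dP^0)^2\le e^{Ca_N}E^0\exp(2\eps^{-2}\sum_i|X_i(T)|)\le e^{C'a_N}$. Hence $P(A)^2\le e^{C'a_N}P^0(A)$ for every event $A$. Take $\Gamma_L=\{I^{\rm free}\le2L+C'\}$.
\end{proof}

Passing to time marginals maps $\Gamma_L$ continuously onto a compact set $\tilde\Gamma_L\subset\sV\times\Hs$, which has the same property for $(V^N,\sJ^N)$. By \eqref{eq:free} its elements are admissible, with $v(t,x)$ the conditional mean of $\dot\gamma(t)$ given $\gamma(t)=x$.

\subsection{Proof of the Upper Bound} We show that for every $(V,\sJ)$ and $L<I_\beta(V,\sJ)$ there is an open neighborhood $G$ with
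\begin{equation}\label{eq:local}
\limsup_Na_N^{-1}\log P((V^N,\sJ^N)\in G)\le-L .
\end{equation}
Theorem \ref{thm:main}(i) follows by covering $F\cap\tilde\Gamma_{L'}$ with finitely many such sets and letting $L'\to\infty$. A pair that is not admissible lies outside $\tilde\Gamma_L$, and \eqref{eq:local} is then immediate. So let $(V,\sJ)$ be admissible.

Fix $\delta>0$ and a test field $\varphi$. Put $\Lambda(t)=\min(\sD_\beta(V_t),1/\delta)-\delta$, and let $O_t$ be given by Lemma \ref{lem:liminf} for $V_t$ and $\Lambda(t)$. Apply Vitali's covering theorem at the Lebesgue points of $\Lambda$. This gives finitely many disjoint closed intervals $\Delta_m\subset(0,T)$, with centers $t_m$, such that
\[
V_t\in O_{t_m}\ \text{ for }t\in\Delta_m,\qquad\sum_m\Lambda(t_m)|\Delta_m|\ge\int_0^T\Lambda(t)\,dt-\delta .
\]
The functional
\[
\Xi(V,\sJ)\doteq\sE^\delta(V_T)-\sE(\mu_0)+\il\sJ,\varphi\ir-\frac12\int_0^T\il V_t,|\varphi|^2\ir dt
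\]
is continuous. Choose a bounded neighborhood $G$ on which the above inclusions persist and $\Xi\ge\Xi(V,\sJ)-\delta$.

Let $P^\varphi$ be the law of the system $dX_i=\varphi(t,X_i)dt+\eps\,dW_i$ started at $x^N$. The It\^o and Stratonovich versions of $\il\sJ^N,\varphi\ir$ differ by $O(\eps^2)$. So \eqref{eq:girsanov}, \eqref{eq:Elower} and Girsanov's theorem give
\begin{equation}\label{eq:tilt}
P((V^N,\sJ^N)\in G)\le e^{-a_N(\Xi(V,\sJ)-\delta-o(1))}\,E^\varphi\Big[e^{-\frac{a_N}2\int_0^TD_N\,dt};\,(V^N,\sJ^N)\in G\Big].
\end{equation}

We estimate the last expectation in $L^2(dx)$. Let $u$ solve
\[
\partial_tu+\frac{\eps^2}2\Delta u+\sum_i\varphi(t,x_i)\cdot\nabla_iu-\frac{a_N}2D_Nu=0,\qquad t\in\Delta_m,
\]
with zero boundary values on a smooth relatively compact open subset of $\{g>0,\ \mu_x\in O_{t_m}\}$. Integration by parts and Lemma \ref{lem:liminf} give
\[
\frac d{dt}\|u\|_2^2\ge a_NH_N(u)-CN\|u\|_2^2\ge(a_N\Lambda(t_m)-CN)\|u\|_2^2 .
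\]
By exhaustion, the Feynman--Kac operator over $\Delta_m$, killed when $V^N_t$ leaves $O_{t_m}$, has norm at most $\exp(CN-\frac12a_N\Lambda(t_m)|\Delta_m|)$. On the remaining time intervals we drop the potential and the killing, and the norm is at most $e^{CN}$.

At the start of the first $\Delta_m$ the particles are independent under $P^\varphi$. By Nash's inequality each has a density with $L^2$ norm at most $C/\eps$. At time $T$ the event forces $\sum_i|X_i(T)|\le CN$, and this set has volume at most $C^N$. The expectation in \eqref{eq:tilt} is therefore at most
\[
(C/\eps)^N\exp\Big\{-\frac{a_N}2\Big(\int_0^T\Lambda\,dt-\delta\Big)\Big\}.
\]
Here $(C/\eps)^N=e^{o(a_N)}$. Taking $\varphi$ close to $v$ in $L^2(V_tdt)$ and $\delta$ small proves \eqref{eq:local}. \hfill\qed

\subsection{Proof of the Lower Bound} Let $\ell\doteq N\eps+\sqrt N$, so that $\ell/N\to0$. We truncate the pair term in \eqref{eq:U} by setting
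\[
S^*(x)\doteq\sum_{i\ne j}\big(|x_{ij}|\vee e^{-2\ell}\big)^{-2},\qquad D_N^*(x)\doteq N^{-3}\Big(S^*(x)+\frac16\sum_{i,j,l}c(x_i,x_j,x_l)^2\Big).
\]
Consider a process $Z$ in $(\R^2)^N$ with absolutely continuous paths, such that each $Z(t)$ is a state $\psi_t$. No adaptedness is required. Put $w(t)\doteq\eps^2(\nabla\psi_t/\psi_t)(Z(t))$, so that $E|w(t)|_N^2$ is the gradient term of $H_N(\psi_t)$. The \emph{cost} of $Z$ on a time interval is
\[
\frac12E\int\big(|\dot Z+w|_N^2+D_N^*(Z)\big)dt .
\]
A sequence $Z=Z^N$ of such processes on $[t_0,T]$, where $t_0$ may depend on $N$, is a \emph{trial sequence} if
\[
E\int_{t_0}^T\big(|Z|_N^8+|\dot Z|_N^8+|w|_N^2+D_N^*(Z)\big)dt+ED_N(Z(t_0))+ED_N^*(Z(T))\le C .
\]
We need four lemmas, proved in Sections \ref{sec:verify}--\ref{sec:initial}.

\begin{lemma}\label{lem:verify}
Let $f=f_N:[0,T]\times(\R^2)^N\to[0,\Lambda]$ be H\"older continuous for each $N$, with $\Lambda$ fixed. Let
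\[
\Phi(t,x)\doteq-a_N^{-1}\log E\Big[e^{-a_N\int_t^Tf(s,X(s))ds}\,\Big|\,X(t)=x\Big].
\]
Then for every trial sequence
\[
E\Phi(t_0,Z(t_0))\le E\sE_N(Z(T))-E\sE_N(Z(t_0))+\mathrm{cost}(Z)+E\int_{t_0}^Tf(t,Z(t))\,dt+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:connect}
Let $Y$ be a state, $Y'$ a random configuration, $d=Y'-Y$, and $\sqrt{\ell/N}\le\tau\le1$. Let $\xi_i$ be standard Gaussian and $\zeta_i$ uniform on the unit disc, independent of each other and of $(Y,Y')$. For $0\le s\le1$ put
\[
Z_i\big(\tfrac{\tau s}2\big)=Y_i+\tau s^{9/10}\xi_i,\qquad Z_i\big(\tfrac{\tau(1+s)}2\big)=Y_i+\tau\xi_i+s(d_i+|d_i|\zeta_i).
\]
Then each $Z(t)$ is a state and, with a universal constant $C$,
\[
E\int_0^\tau\big(|\dot Z|_N^2+|w|_N^2+D_N^*(Z)\big)dt+\tau ED_N^*(Z(\tau))\le C\big(\tau^{-1}E|d|_N^2+\tau H_N(Y)+\tau\big).
\]
\end{lemma}

Given two states $Y$ and $\tilde Y$, apply this lemma to both, with $Y'=(Y+\tilde Y)/2$ and the same $\xi,\zeta$. The two processes end at the same point. Running the second one backwards, we \emph{join} $Y$ to $\tilde Y$ in time $2\tau$ at a cost of at most
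\begin{equation}\label{eq:join}
C\big(\tau^{-1}E|Y-\tilde Y|_N^2+\tau H_N(Y)+\tau H_N(\tilde Y)+\tau\big).
\end{equation}

\begin{lemma}\label{lem:transport}
Let $b$ be a smooth compactly supported vector field and $Y$ a state. There is $C_b$, depending only on $\|b\|_{C^2}$, such that for $0\le s\le1/C_b$ the vector $\tilde Y=(Y_i+sb(Y_i))_i$ is a state with $H_N(\tilde Y)\le(1+C_bs)H_N(Y)+C_bs$.
\end{lemma}

\begin{lemma}\label{lem:initial}
There are times $t_0=t_0(N,h)\in[h/2,h]$ such that $X(t_0)$ is a state and each of
\[
hH_N(X(t_0)),\qquad h^{-1}E|X(t_0)-x^N|_N^2,\qquad|E\sE_N(X(t_0))-\sE(\mu_0)|
\]
tends to $0$ when we take $\limsup_N$ and then let $h\to0$.
\end{lemma}

Let $G$ be open and let $(V,\sJ)\in G$ have $I\doteq I_\beta(V,\sJ)<\infty$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a law $\Pi$ on $\sX$ with marginals $V_t$ that is carried by solutions of $\dot\gamma=v(t,\gamma)$. Take an i.i.d.\ sample $\gamma_1,\gamma_2,\ldots$ from $\Pi$. Fix a realization for which the empirical measures converge to $\Pi$ and the countably many laws of large numbers used below hold. One of these is the law for $U$-statistics, $\sE_N(\gamma^N(T))\to\sE(V_T)$, where $\gamma^N=(\gamma_1,\ldots,\gamma_N)$. Relabel $\gamma^N$ so that $|\gamma^N(0)-x^N|_N\to0$.

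Let $f(t,x)=\Lambda\min(1,|x-\gamma^N(t)|_N^2)$. We claim that for every $\Lambda$,
\begin{equation}\label{eq:laplace}
\limsup_N\Phi(0,x^N)\le I .
\end{equation}

{\it Step 1: the trial sequence.} Write $\|\cdot\|$ for the norm of $L^2(V_tdt)$. Fix a rational $\alpha\in(0,1)$ and a smooth compactly supported $b(t,x)$ with $\|v-b\|\le\alpha$. For a large integer $p$ let $h=T/(p+3)$. Put $t_m=s+mh$ and $\sD^{(m)}=\sD_\beta(V_{t_m})$ for $1\le m\le p$. We choose $s\in[h,2h]$ so that, as $h\to0$,
\begin{equation}\label{eq:grid}
h\sum_m\sD^{(m)}\le\int_0^T\sD_\beta(V_t)dt+o(1),\qquad h(\sD^{(1)}+\sD^{(p)})\to0 .
\end{equation}
To find $s$, let $\delta_h^2$ be $h$ plus the integral of $\sD_\beta(V_t)$ over $[2h,3h]\cup[T-2h,T-h]$. The average over $s$ of $h\sum_m\sD^{(m)}+\delta_h^{-1}h(\sD^{(1)}+\sD^{(p)})$ is at most $\int_0^T\sD_\beta(V_t)dt+\delta_h$, and $\delta_h\to0$.

Let $Y^m$ be the states given by Lemma \ref{lem:recovery} for $\gamma^N(t_m)$, and let $t_0$ be as in Lemma \ref{lem:initial}. For large $N$ define $Z$ as follows.
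\begin{enumerate}[(a)]
\item On $[t_0,t_1]$, join $X(t_0)$ to $Y^1$.
\item On $[t_m,t_{m+1}-\alpha h]$, $1\le m<p$, let $Z_i(t)=Y_i^m+(t-t_m)b(t_m,Y_i^m)$.
\item On $[t_{m+1}-\alpha h,t_{m+1}]$, join the resulting state to $Y^{m+1}$.
\item On $[t_p,T]$, use Lemma \ref{lem:connect} with $Y=Y^p$ and $Y'=\gamma^N(T)$.
\end{enumerate}
For fixed small $h$ this is a trial sequence. The eighth moments are bounded because those of $|X(t_0)|_N$ and $|Y^m|_N$ are bounded and $s^{-1/10}\in L^8(0,1)$. The other bounds follow from Lemmas \ref{lem:connect}--\ref{lem:initial}.

{\it Step 2: the cost.} In this step limits mean $\limsup_{h\to0}\limsup_N$. The intervals in (a) and (d) have lengths between $h$ and $3h$. The mean square displacement of $\Pi$ over $[0,t_1]$ and over $[t_p,T]$ is $o(h)$. So the costs of (a) and (d) vanish in the limit, by \eqref{eq:join}, \eqref{eq:grid} and Lemmas \ref{lem:connect} and \ref{lem:initial}.

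In (b), $\dot Z_i$ is a smooth function of $(t,Z_i)$ with bounded derivatives. Integration by parts gives $N^{-1}E[\dot Z\cdot w]=O(\eps^2)$. By Lemma \ref{lem:transport} and \eqref{eq:grid}, the total cost of (b) is in the limit at most
\[
\frac12\|b\|^2+\frac12\int_0^T\sD_\beta(V_t)\,dt .
\]

In (c), the limit in $N$ of the mean square distance between the two states is at most
\[
h\int\!\!\int_{t_m}^{t_{m+1}}\big|\dot\gamma(t)-(1-\alpha)b(t_m,\gamma(t_m))\big|^2dt\,\Pi(d\gamma).
\]
By \eqref{eq:join}, the total cost of (c) is thus in the limit at most
\[
\frac C\alpha\|v-(1-\alpha)b\|^2+C\alpha\Big(T+\int_0^T\sD_\beta(V_t)dt\Big)\le C'\alpha ,
\]
where $C'$ does not depend on $\alpha$, since $\|v-(1-\alpha)b\|\le\alpha(1+\|v\|)$.

The integral of $Ef$ over (b) vanishes in the limit, and the other intervals have total length at most $\alpha T+5h$. Given $Y^p$, the point $Z(T)$ is obtained from $\gamma^N(T)$ by independent rotationally symmetric perturbations. As $-\log|z|$ is superharmonic, $E\sE_N(Z(T))\le\sE_N(\gamma^N(T))$. Finally, the Markov property and Jensen's inequality give $\Phi(0,x^N)\le\Lambda h+E\Phi(t_0,X(t_0))$. Lemmas \ref{lem:verify} and \ref{lem:initial} now yield $\limsup_N\Phi(0,x^N)\le I+C(1+\Lambda)\alpha$. Letting $\alpha\to0$ proves \eqref{eq:laplace}.

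{\it Step 3: conclusion.} Fix $L>\max(I,0)$. There is $\delta>0$ such that, for large $N$, the two conditions
\[
\mathrm{dist}\big((\mu^N,\sJ^N),\Gamma_L\big)<\delta,\qquad\int_0^T\min\big(1,|X(t)-\gamma^N(t)|_N^2\big)dt<\delta
\]
imply $(V^N,\sJ^N)\in G$. If not, we could let $\delta\to0$ along a sequence of counterexamples and extract a limit $(\Pi',\sJ')\in\Gamma_L$. The second condition forces $\Pi'=\Pi$, and then $\sJ'=\sJ$ by \eqref{eq:free}. This is impossible because $G$ is open. With $\Lambda=L/\delta$, Lemma \ref{lem:tight} gives
\[
e^{-a_N\Phi(0,x^N)}\le P((V^N,\sJ^N)\in G)+e^{-a_N(L-o(1))}.
\]
Together with \eqref{eq:laplace} this proves Theorem \ref{thm:main}(ii). \hfill\qed

\subsection{Rate Function Property} The lower bound for the whole space shows that $I_\beta\ge0$. Applied to the set $G$ in \eqref{eq:local}, it gives $I_\beta\ge L$ on $G$, so $I_\beta$ is lower semicontinuous. Combined with Lemma \ref{lem:tight}, it gives $\{I_\beta<L\}\subset\tilde\Gamma_L$. The sublevel sets are therefore compact. \hfill\qed

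\subsection{Equivalent Formulation of the Rate Function} We prove Proposition \ref{prop:equiv}. Let $M\nu(x)\doteq\sup_{r>0}\nu(B(x,r))/r$. By Lemma \ref{lem:recovery} and Lemma \ref{lem:max} below, $\il\nu,(M\nu)^2\ir\le C\sD_\beta(\nu)$. Let $k_\sigma(z)=z/(|z|\vee\sigma)^2$, and for $\sigma'\in\{0,\sigma\}$ put
\[
p_{\sigma,\sigma'}(x,y,z)=\frac16\sum_{\rm cyclic}k_{\sigma'}(x-y)\cdot\big(k_\sigma(x-z)-k_\sigma(y-z)\big).
\]
This symmetric kernel equals $c^2/6$ when all sides are at least $\sigma$. It is always bounded by $C\sigma^{-2}$, because $k_\sigma$ is $\sigma^{-2}$-Lipschitz. If $|x-y|<\sigma$ and $|x-z|\ge3\sigma$, then
\[
6p_{\sigma,\sigma'}=(k_\sigma+k_{\sigma'})(x-y)\cdot\big(k(x-z)-k(y-z)\big)+2k(x-z)\cdot k(y-z)=O(|x-z|^{-2}).
\]
Let $n_\sigma$ be the number of sides shorter than $\sigma$. Triples with $n_\sigma\ge1$ contribute
\[
3\int\Big(\iint_{|x-y|<\sigma}\frac{p_{\sigma,\sigma'}}{n_\sigma}\,\nu(dy)\nu(dz)\Big)\nu(dx)
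\]
to the integral of $p_{\sigma,\sigma'}$. The inner integral is bounded by $CM\nu(x)^2$. By scaling, rotation invariance and Lemma \ref{lem:tangent} below, it converges $\nu$-a.e.\ to a universal multiple of $\theta_\nu(x)^2$.

The case $\sigma'=\sigma$ gives $\il\nu,|k_\sigma*\nu|^2\ir\le C\sD_\beta(\nu)$. Symmetrizing against Lipschitz fields then shows that $k_\sigma*\nu$ converges weakly in $L^2(\nu)$ to a field $F_\nu$ as in the statement. The case $\sigma'=0$ gives
\[
\il\nu,|F_\nu|^2\ir=\lim_{\sigma\to0}\il\nu,F_\nu\cdot k_\sigma*\nu\ir=\tfrac16c^2(\nu)+C_0\Theta(\nu)
\]
with $C_0$ universal. For the uniform law on the unit circle, $F_\nu(x)=x/2$, $c^2(\nu)=1$ and $\Theta(\nu)=1/(4\pi^2)$. Hence $C_0=\pi^2/3$.

For an admissible pair, $\sE^\sigma(V_T)-\sE^\sigma(\mu_0)=-\int_0^T\il V_t,v\cdot k_\sigma*V_t\ir dt$. If $\int_0^T\sD_\beta(V_t)dt<\infty$, dominated convergence gives $\sE(V_T)-\sE(\mu_0)=-\int_0^T\il V_t,v\cdot F_{V_t}\ir dt$. Inserting this and \eqref{eq:TV} in \eqref{eq:rate} yields \eqref{eq:introrate}. \hfill\qed

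\section{Proofs of Key Lemmas}\label{sec:key}

We begin with some geometric facts. Suppose that $|z_i-x_i|\le\varrho_i$ for $i=1,2,3$, and that $\varrho_i+\varrho_j\le\delta|x_{ij}|$ for $i\neq j$, where $\delta\le\frac12$. Move the vertices one at a time. Moving $x_1$ changes the area by at most $\frac34\varrho_1|x_{23}|$, and similarly for the others. Therefore
\begin{equation}\label{eq:perturb}
c(z_1,z_2,z_3)\le(1-\delta)^{-3}\Big(c(x_1,x_2,x_3)+3\sum_{\rm cyclic}\frac{\varrho_1}{|x_{12}||x_{13}|}\Big).
\end{equation}
Let $M_i(x)\doteq\sup_{r>0}r^{-1}\#\{j\ne i:|x_{ij}|\le r\}$. The next three lemmas are proved in the Appendix. Their constants are universal.

\begin{lemma}\label{lem:max}
We have $\sum_iM_i(x)^2\le CU(x)$. If $\mu_{y^N}\to\nu$ weakly along a subsequence, then $\il\nu,(M\nu)^2\ir\le C\liminf D_N(y^N)$ along it.
\end{lemma}

\begin{lemma}\label{lem:blur}
Let $x$ have distinct points and let $\varrho_i>0$ be arbitrary. Let $Z_i\in B(x_i,\varrho_i)$ be independent, with densities bounded by $3\varrho_i^{-2}$. Then $E\sum_{i,j,l}c(Z_i,Z_j,Z_l)^2\le CU(x)$.
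\end{lemma}

\begin{lemma}\label{lem:tangent}
Let $\nu$ be a finite measure with $c^2(\nu)+\Theta(\nu)<\infty$. For $\nu$-a.e.\ $x$ there is a line $L_x$ through $0$ such that $r^{-1}\nu(x+r\,\cdot)\to\theta_\nu(x)\sH^1|_{L_x}$ vaguely as $r\to0$.
\end{lemma}

We also use the cutoff $\chi(x)\doteq\min\{1,\ell^{-1}\log^+(e^{2\ell}g(x))\}$. It vanishes on $\{g\le e^{-2\ell}\}$ and equals $1$ outside $\mathcal N\doteq\{g<e^{-\ell}\}$. Moreover
\begin{equation}\label{eq:cutoff}
\chi^2D_N\le D_N^*,\qquad|\nabla\chi|^2\le\ell^{-2}S^*1_{\mathcal N},\qquad1_{\mathcal N}\le e^{-2\ell}S^* .
\end{equation}
Recall finally that $\int|\nabla\psi|^2$ is a quarter of the Fisher information. It does not increase when coordinates are deleted or an independent vector is added.

\subsection{Proof of Lemma \ref{lem:recovery}}\label{sec:recovery}
Let $\nu$ be a finite, nonatomic, compactly supported measure. Call $\nu$ \emph{recoverable} if, whenever $n_N/N\to\nu(\R^2)$, there are $y^N\in(\supp\nu)^{n_N}$ and $n_N$-particle states $Y^N$ with
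\[
\mu_{y^N}\to\nu,\qquad\max_i|Y_i^N-y_i^N|\to0\text{ in }L^\infty,\qquad\limsup_NH_N(Y^N)\le\sD_\beta(\nu).
\]
This class has two closure properties.
\begin{enumerate}[(A)]
\item Let $\nu_q\to\nu$ weakly, where the $\nu_q$ are recoverable, have the mass of $\nu$, and are supported within distance $o(1)$ of $\supp\nu$. If $\limsup_q\sD_\beta(\nu_q)\le\sD_\beta(\nu)$, then $\nu$ is recoverable. This follows by a diagonal argument.
\item A finite sum of recoverable measures with disjoint supports is recoverable. Indeed, take independent states. In \eqref{eq:U}, the pairs from different supports contribute $O(N^2)$. On triples that meet two supports, $c^2$ is bounded, and it is continuous off the diagonals. Their contribution therefore converges.
\end{enumerate}

{\it Step 1: bounded densities $\rho$ in the plane.} Choose $y^N$ with $\mu_{y^N}\to\rho$. Let $\psi_0=\prod_i\phi_\sigma(x_i-y_i^N)$, where $\phi_\sigma^2$ is a mollifier at scale $\sigma$ and $\phi_\sigma\in C_c^\infty$. Under $\psi_0^2$ we have $ES^*\le C_\sigma N^2\ell$. By \eqref{eq:cutoff}, $\|\chi\psi_0\|_2\to1$ and
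\[
H_N(\chi\psi_0)\le C_\sigma\Big(\eps^4+\frac{N\eps^4}\ell+\frac\ell N\Big)+\frac1{6N^3}E\sum_{i,j,l}c^2\longrightarrow\tfrac16c^2(\rho*\phi_\sigma^2).
\]
The convergence holds because $c^2\le4/(|x_{12}||x_{13}|)$, so that the mollified kernel is bounded and continuous. The same bound gives $c^2(\rho*\phi_\sigma^2)\to c^2(\rho)$. Letting $\sigma\to0$ slowly shows that $\rho$ is recoverable.

Let $\rho_\delta$ be the uniform law on $[0,1]\times[-\delta,\delta]$. As $\delta\to0$, $k*\rho_\delta(x,\delta y)\to(\log\frac x{1-x},\pi y)$ for $0<x<1$ and $|y|<1$. The two components are bounded by $|\log\frac x{1-x}|$ and $\pi$. By \eqref{eq:mel},
\begin{equation}\label{eq:slab}
\tfrac16c^2(\rho_\delta)=\int|k*\rho_\delta|^2d\rho_\delta\longrightarrow\frac{\pi^2}3+\frac{\pi^2}3 .
\end{equation}
Shrinking these rectangles slightly so that they fit into $R_\eta$, we obtain $e(\beta)\le2\pi^2/3$ for all $\beta$.

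{\it Step 2: uniform measures on segments.} The form $\sQ_\beta$ is invariant under rigid motions and is multiplied by $t^{-2}$ under dilation by $t$. So we may take the segment to be $[0,1]$. If $\beta=0$, use \eqref{eq:slab} and (A).

Let $\beta>0$. Fix a small $\eta$ and put $\delta=\eta^{1/4}$. By \eqref{eq:cell} there are $n\ge1/\eta$ and a state $\psi\in H_0^1(R_\eta^n)$ with $\sQ_{\beta_N}(\psi)\le(e(\beta)+\eta)n^3$ for all large $N$. Place $m=\lceil n_N/n\rceil$ independent copies of $\psi$ in the rectangles $R_\eta+j(1+\delta)$, $0\le j<m$.

Pairs from different copies contribute at most $Cmn^2\delta^{-2}\le Cmn^3\sqrt\eta$ to $U$. Now consider a triple that is not contained in one copy, with shortest side $|x_{ij}|$. Its diameter is at least $\delta$, and its area is at most $\eta$ times its diameter. Hence
\[
c(x_i,x_j,x_l)^2\le C\min\big(1,\eta^2|x_{ij}|^{-2}\big)\,\big(|x_{il}|\vee\delta\big)^{-2}.
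\]
The sum of the last factor over $l$ is at most $Cn\delta^{-2}$. The sum of the minimum over $j$ is at most $C\eta M_i+Cn\eta^2\delta^{-2}$, where $M_i$ is computed within the copy of $i$. In each copy $E\sum_iM_i\le Cn^2$, by Lemma \ref{lem:max}. These triples therefore also contribute at most $Cmn^3\sqrt\eta$ in mean.

Shrink the configuration by the factor $m(1+\delta)$ and delete the fewer than $n$ surplus particles. The resulting state has
\[
\sQ_{\beta_N}\le(1+\delta)^2\big(e(\beta)+C\sqrt\eta\big)(mn)^3,
\]
and the particles of copy $j$ lie within $C/m$ of $j/m$. Since $(mn/N)^3\to\Theta(\nu)$, it remains to let $\eta\to0$ slowly.

{\it Step 3: bounded densities $\rho$ on a line.} Here $\sD_\beta=e(\beta)\int\rho^3$. Approximate $\rho$ in $L^3$ by step functions whose steps have disjoint closures, and use Step 2, (B) and (A).

In Steps 4 and 5 we assume that $c^2(\nu)<\infty$ and that $\nu(B(x,r))\le Cr$ for all $x$ and $r$. In particular
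\begin{equation}\label{eq:tail}
\int_{|x-y|\ge t}|x-y|^{-2}\nu(dy)\le C/t .
\end{equation}

{\it Step 4: $\theta_\nu=0$ a.e.} Let $\nu_\sigma$ be $\nu$ convolved with the uniform law on $B(0,\sigma)$. Primes denote the perturbed points. For triples with all sides at least $2\sigma/\delta$ we apply \eqref{eq:perturb}. By \eqref{eq:tail}, the error term has $L^2(\nu^{\otimes3})$ norm at most $C\delta$ on this set. For any triple we have $Ec(x',y',z')^2\le C(\sigma+|x-z|)^{-2}$. So the triples with $|x-y|<2\sigma/\delta$ contribute at most
\[
C\int\sigma^{-1}\nu(B(x,2\sigma/\delta))\,\nu(dx),
\]
which tends to $0$ with $\sigma$. Thus $\limsup_{\sigma\to0}c^2(\nu_\sigma)\le c^2(\nu)$, and we conclude by Step 1 and (A).

{\it Step 5: $\theta_\nu>0$ a.e.} Fix a small $\eta$. We use Lemma \ref{lem:tangent} and the differentiation and covering theorems for Radon measures \cite[Chapter 2]{Mat}. They give finitely many disjoint discs $B_a=B(x_a,r_a)$, with $x_a\in\supp\nu$ and $r_a\le\eta$, that carry all but $\eta$ of the mass and have two further properties. First, with $\theta_a=\nu(B_a)/(2r_a)$,
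\[
\theta_a^2\nu(B_a)\le(1+\eta)\int_{B_a}\theta_\nu^2\,d\nu .
\]
Second, there is a coupling $(x,x')$ of $\nu|_{B_a}$ with $\theta_a\sH^1$ on a diameter of $B_a$, such that $|x-x'|\le\eta^4r_a$ outside a fraction $\eta$ of the mass.

Keep only the pairs with $|x-x'|\le\eta^4r_a$ and $|x'-x_a|\le(1-2\eta)r_a$. Let $\nu'$ be the distribution of $x'$ over the pairs that are kept. Its multiples are recoverable by Step 3 and (B). Also $\Theta(\nu')\le(1+\eta)\Theta(\nu)$, and $\nu'\to\nu$ as $\eta\to0$.

It remains to bound $c^2(\nu')$. Write $r(x)=r_a$ on $B_a$. Retained points in different discs satisfy $|x-z|\ge\eta(r(x)+r(z))$. There are three kinds of triples.
\begin{itemize}
\item If all three points lie in one disc, then $c(x',y',z')=0$.
\item If each pair satisfies $|x-y|\ge\eta^2(r(x)+r(y))$, apply \eqref{eq:perturb} with $\delta=\eta^2$. By \eqref{eq:tail} the error term has $L^2$ norm at most $C\eta^2$.
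\item Otherwise, up to order, $x$ and $y$ lie in one disc $B_a$ with $|x-y|<2\eta^2r_a$, and $z$ lies in another. Then $c(x',y',z')\le4/|x-z|$. The integral of its square in $y$ and $z$ is at most $C\eta^2r_a/(\eta r_a)=C\eta$.
\end{itemize}
So $\limsup_{\eta\to0}c^2(\nu')\le c^2(\nu)$, and (A) applies once the mass of $\nu'$ is normalized.

{\it Step 6: the general case.} If $\sD_\beta(\nu)<\infty$, then $\Theta(\nu)<\infty$. Here we use that $e(\beta)>0$, which follows from \eqref{eq:virial} below. Hence $M\nu<\infty$ a.e. Choose $q$ large and compact sets
\[
F_0\subset\{\theta_\nu=0,\ M\nu\le q\},\qquad F_1\subset\{\theta_\nu>0,\ M\nu\le q\}
\]
that together carry nearly all the mass. Restricting $\nu$ to a Borel set leaves $\theta_\nu$ unchanged a.e.\ on that set. So the normalized restriction of $\nu$ to $F_0\cup F_1$ is recoverable by Steps 4 and 5 and (B). These restrictions converge to $\nu$ in $\sP_2$, and their values of $\sD_\beta$ are at most $\nu(F_0\cup F_1)^{-3}\sD_\beta(\nu)$. A diagonal argument gives the required states around some $\tilde y^N$ with $\mu_{\tilde y^N}\to\nu$ in $\sP_2$. Finally, relabel so that $|\tilde y^N-y^N|_N\to0$. \hfill\qed

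\subsection{Proof of Theorem \ref{thm:kappa}} We saw after \eqref{eq:slab} that $\kappa\le1$.

{\it Step 1: lower bounds.} We use the vector field method for many-particle Hardy inequalities, as in \cite{HHLT}, treating the two coordinate directions separately. Let $\nu$ be the semicircle law on $[-2,2]$. Then $\Theta(\nu)=3/(4\pi^2)$, so $\sD_\beta(\nu)=(1+\kappa(\beta))/4$. Let $0<\beta<\infty$ and $\beta_N=\beta$, and let $\psi$ be the states of Lemma \ref{lem:recovery} for $\nu$.

In this step a prime marks horizontal components and a double prime marks vertical ones. Put
\[
p=E|K'-x'/2|_N^2,\qquad q=E|K''|_N^2,\qquad s=E|K'|_N^2-q .
\]
We have $|x'|_N^2\to1$ and $N^{-1}K'\cdot x'=(2N^2)^{-1}\sum_{i\ne j}(x'_{ij})^2/|x_{ij}|^2\to\frac12$, since $\nu$ is nonatomic and lives on the real axis. Hence
\begin{equation}\label{eq:pq}
ED_N=\tfrac14+p+q+o(1),\qquad s=\tfrac14+p-q+o(1).
\end{equation}
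In complex notation $\overline{k(z)}=1/z$ and $\sum_{\rm cyclic}(x-y)^{-1}(x-z)^{-1}=0$. It follows that
\[
N^2\big(|K'|_N^2-|K''|_N^2\big)=\frac1N\sum_{i\ne j}\mathrm{Re}\,x_{ij}^{-2}=-\dv'K'=\dv''K'' .
\]
Multiply by $\psi^2$ and integrate by parts. This is allowed because $\int g^{-2}\psi^2<\infty$, so that a cutoff near the collisions can be removed. Let $P_1=4\beta^{-2}N^{-3}\|\nabla'\psi\|_2^2$ and $P_2=4\beta^{-2}N^{-3}\|\nabla''\psi\|_2^2$. The Cauchy--Schwarz inequality gives
\[
\big|s+\tfrac1{2N}\big|\le\beta\sqrt{pP_1},\qquad|s|\le\beta\sqrt{qP_2}.
\]
For $t\in[0,1]$, \eqref{eq:pq} then yields
\begin{align*}
H_N(\psi)-\tfrac14&=t\big(\tfrac14-s\big)+\big[(1+t)p+P_1\big]+\big[(1-t)q+P_2\big]+o(1)\\
&\ge\frac t4+|s|\Big(\frac2\beta\big(\sqrt{1+t}+\sqrt{1-t}\big)-t\Big)+o(1).
\end{align*}
So $\kappa(\beta)\ge t$ whenever the last bracket is nonnegative. We can take $t=1$ if $\beta\le2\sqrt2$, and $t=4\sqrt{\beta^2-4}/\beta^2$ if $\beta\ge2\sqrt2$. When $\beta_N\to\infty$, \eqref{eq:pq} still holds and gives $\kappa(\infty)\ge0$.

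{\it Step 2: an upper bound for large $\beta$.} Let $\zeta_1,\ldots,\zeta_n\in\mathbb C$ be independent with density $\phi^2$, where $\phi\in C_c^\infty$ is radial and $E|\zeta_1|^2=1$. By approximating a Gaussian, we can make $F=\int|\nabla\phi|^2$ arbitrarily close to $1$. Let $\mathsf T$ be the $n\times n$ circulant matrix whose symbol is a fixed positive even trigonometric polynomial $\mathsf t$. Put
\[
\delta^2=2/\beta,\qquad u=\delta\,\mathsf T\zeta,\qquad Y_j=j+u_j .
\]
Then $\max_j|u_j|\le C\delta\le\frac14$ for large $\beta$, uniformly in $n$. The gradient term of $\sQ_\beta(Y)$ equals $\delta^2F\,\mathrm{tr}\,\mathsf T^{-2}$. Uniformly in $j$ and $n$,
\[
\sum_{l\ne j}\frac1{Y_j-Y_l}=A_j-\sum_{l\ne j}\frac{u_j-u_l}{(j-l)^2}+O(\delta^2),\qquad A_j\doteq\sum_{l\ne j}\frac1{j-l}.
\]
The left side is holomorphic in $u$, and the law of $u$ is invariant under multiplication by unit complex numbers. Its mean is therefore exactly $A_j$. Its variance is that of the linear term, up to $O(\delta^3)$.

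Away from the ends of $\{1,\ldots,n\}$, the linear term is asymptotically a convolution with symbol
\[
\omega(\vartheta)=\sum_{l\ne0}l^{-2}(1-\cos l\vartheta),
\]
whose average is $\pi^2/3$. Also $n^{-1}\sum_jA_j^2\to\int_0^1\log^2\frac x{1-x}\,dx=\pi^2/3$. The state $Y/(n+1)$ lies in $H_0^1(R_\eta^n)$ for large $n$. Consequently
\[
e(\beta)\le\frac{\pi^2}3+\frac2\beta\int_{-\pi}^\pi\big(\omega^2\mathsf t^2+F\mathsf t^{-2}\big)\frac{d\vartheta}{2\pi}+O(\beta^{-3/2}).
\]
Take $F$ close to $1$ and $\mathsf t$ uniformly close to $(\omega+r)^{-1/2}$, with $r>0$ small. The integral then approaches $2\pi^2/3$. So $\limsup_{\beta\to\infty}\beta\kappa(\beta)\le4$. With Step 1 this gives $\beta\kappa(\beta)\to4$. Since $\kappa(\infty)\le\kappa(\beta)$, it also gives $\kappa(\infty)=0$.

{\it Step 3: the transition.} Each $\lambda_n$ is a concave nondecreasing function of $\beta^{-2}$. Both properties survive the limits in \eqref{eq:cell}. As a function of $\beta^{-2}\in[0,\infty)$, $\kappa$ is thus concave and nondecreasing. It is continuous at $0$ with value $0$, and it equals $1$ on $[\frac18,\infty)$. Such a function is continuous and increases strictly until it reaches $1$. \hfill\qed

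\subsection{Proof of Lemma \ref{lem:liminf}}\label{sec:liminf}
If the lemma fails, then along a subsequence there are states $\psi$ with $H_N(\psi)<\Lambda$, under which $\mu_x\to\nu$ uniformly. Choose configurations with $D_N<\Lambda$ whose empirical measures tend to $\nu$. By Lemma \ref{lem:max} and the lower semicontinuity of $c$, we get $c^2(\nu)+\Theta(\nu)<\infty$.

Fix $\beta'\in(\beta,\infty)$, or $\beta'=\infty$ if $\beta=\infty$. Then $\sQ_{\beta_N}\ge\sQ_{\beta'}$ for large $N$. Fix also a small $\eta$. Let $R(x,r)$ be the open rectangle centered at $x$, of length $2r$ in the direction $L_x$ and of width $4\eta r$. It is similar to $R_\eta$ and lies in $B(x,(1+2\eta)r)$. By Lemma \ref{lem:tangent}, for $\nu$-a.e.\ $x$ with $\theta_\nu(x)>0$,
\[
\frac{\nu(R(x,r))^3}{(2r)^2}\Big/\int_{B(x,(1+2\eta)r)}\theta_\nu^2\,d\nu\longrightarrow\frac1{1+2\eta}\qquad\text{as }r\to0 .
\]
Apply the covering theorem to these discs. We obtain finitely many disjoint rectangles $R^a$, $a\ge1$, of lengths $l_a$ and diameters at most $\eta$, and smooth functions $\phi_a\ge0$, $a\ge0$, such that
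\[
\sum_{a\ge0}\phi_a^2=1,\qquad\phi_a\in C_c^\infty(R^a)\ \ (a\ge1),\qquad\sum_{a\ge1}l_a^{-2}\il\nu,\phi_a^2\ir^3\ge(1-3\eta)\Theta(\nu).
\]

We now use IMS localization. For labels $\mathbf a=(a_1,\ldots,a_N)$ let $\psi_{\mathbf a}=\psi\prod_i\phi_{a_i}(x_i)$ and $n_a=\#\{i:a_i=a\}$. Then
\[
\sum_{\mathbf a}\psi_{\mathbf a}^2=\psi^2,\qquad\sum_{\mathbf a}|\nabla\psi_{\mathbf a}|^2\le|\nabla\psi|^2+CN\psi^2 .
\]
In \eqref{eq:U} keep the triples of diameter greater than $\eta$, and the terms whose particles all have the same label $a\ge1$. These two families are disjoint. Apply the definition of $\lambda_{n_a}$ to the variables with label $a$, the others being frozen. This gives
\[
\sQ_{\beta'}(\psi)+CN\ge\frac16E\sum_{i,j,l}c^2\,1_{\{\diam>\eta\}}+\sum_{\mathbf a}\|\psi_{\mathbf a}\|_2^2\sum_{a\ge1}l_a^{-2}\lambda_{n_a}(\beta',\eta).
\]
Let $e_\eta=\liminf_nn^{-3}\lambda_n(\beta',\eta)$, so that $\lambda_n\ge(1-\eta)e_\eta n^3-C$ for all $n$. Under the weights $\|\psi_{\mathbf a}\|_2^2$, the mean of $n_a/N$ tends to $\il\nu,\phi_a^2\ir$. By Jensen's inequality,
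\[
\Lambda\ge\frac16\iiint_{\diam>\eta}c^2\,d\nu^{\otimes3}+(1-\eta)(1-3\eta)e_\eta\Theta(\nu).
\]
Let $\eta\to0$ and then $\beta'\to\beta$, using the continuity in Theorem \ref{thm:kappa}. We obtain $\Lambda\ge\sD_\beta(\nu)$, a contradiction. \hfill\qed

\subsection{Proof of Lemma \ref{lem:verify}}\label{sec:verify}
Stop $X$ on leaving smooth bounded domains that exhaust $\{g>0\}$. This exhibits $u=e^{-a_N\Phi}$ as a bounded limit of classical solutions of $\partial_tu+\mathcal Lu=a_Nfu$, $u(T)=1$. By local Schauder estimates, $u$ is a classical solution on $[0,T]\times\{g>0\}$. For fixed $N$, the derivatives $\partial_tu$, $\nabla u$ and $\nabla^2u$ are bounded on $\{g\ge\frac12e^{-2\ell}\}$. Also $0\le\Phi\le\Lambda T$. As in Fleming's logarithmic transformation \cite{Fle}, the function $\Psi=\Phi+\sE_N$ satisfies
\[
\partial_t\Psi=-\frac{\eps^2}2\Delta\Psi+\frac N2|\nabla\Psi|^2-\frac12D_N-f,\qquad\Psi(T)=\sE_N .
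\]
Integrating the Laplacian by parts against $\chi^2\psi_t^2\in W^{1,1}$ and completing the square, we get
\begin{align*}
E\big[\chi^2(\partial_t\Psi+\dot Z\cdot\nabla\Psi)\big]
&=E\Big[\chi\nabla\Psi\cdot\big(\chi(\dot Z+w)+\eps^2\nabla\chi\big)+\frac N2\chi^2|\nabla\Psi|^2-\chi^2\big(\tfrac12D_N+f\big)\Big]\\
&\ge-E\Big[\tfrac12\big|\chi(\dot Z+w)+\eps^2\nabla\chi\big|_N^2+\tfrac12D_N^*+f\Big].
\end{align*}
All functions here are evaluated at $(t,Z(t))$. By \eqref{eq:cutoff}, $E\int|\eps^2\nabla\chi|_N^2dt\le C\eps^4N^2\ell^{-2}\le C\eps^2$. The product rule along the paths of $Z$ now gives
\begin{equation}\label{eq:verif}
E[\chi^2\Psi](t_0)\le E[\chi^2\sE_N](T)+\mathrm{cost}(Z)+E\int f\,dt+E\int|\Psi|\,\Big|\frac d{dt}\chi^2(Z)\Big|\,dt+o(1).
\end{equation}

We have $|\Psi|\le C+|x|_N+\log^+(1/g)$, and the logarithm is at most $2\ell$ on the support of $\chi$. By \eqref{eq:cutoff}, the last integrand in \eqref{eq:verif} is at most $C(\ell+|Z|_N)\,|\dot Z|\,(S^*)^{1/2}\,1_{\mathcal N}$. Moreover $\int P(Z(t)\in\mathcal N)dt\le CN^3e^{-2\ell}$. H\"older's inequality with exponents $8,8,2,4$ bounds this term by $CN^Ce^{-\ell/2}$, which tends to $0$ since $\ell\ge\sqrt N$.

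At the times $t_0$ and $T$ we also have $P(Z\in\mathcal N)\le CN^3e^{-2\ell}$. At $t_0$, $E\Psi^2\le CN^3$ because $g^{-2}\le N^3D_N$. At $T$, $\chi^2\sE_N\le\sE_N+|x|_N1_{\mathcal N}$ by \eqref{eq:Elower}. By the Cauchy--Schwarz inequality, both factors $\chi^2$ in the boundary terms can be removed with error $o(1)$. \hfill\qed

\subsection{Proofs of Lemmas \ref{lem:connect} and \ref{lem:transport}}

\begin{proof}[Proof of Lemma \ref{lem:connect}]
The bound on $\dot Z$ is immediate. On the first half of $[0,\tau]$, $Z(t)$ is $Y$ plus an independent vector, so $E|w|_N^2\le H_N(Y)$. On the second half it is $\tau\xi$ plus an independent vector, so $E|w|_N^2\le\eps^4/\tau^2\le1$.

For the triple terms, write $\xi_i=r_i\zeta_i'$, where $\zeta_i'$ is uniform on the unit disc and $r_i^2$ is an independent chi-square variable with four degrees of freedom. At each positive time
\[
Z_i=Y_i+\sigma r_i\zeta_i'+s(d_i+|d_i|\zeta_i)
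\]
for some $\sigma>0$ and $s\ge0$. Condition on $Y$, $Y'$ and the $r_i$, and put $\varrho_i=\sigma r_i+2s|d_i|$. The $Z_i$ are then independent and lie in $B(Y_i,\varrho_i)$. Their densities are at most $\pi^{-1}(\sigma r_i\vee s|d_i|)^{-2}\le3\varrho_i^{-2}$. By Lemma \ref{lem:blur}, the triple terms contribute at most $CH_N(Y)$ to $ED_N^*(Z(t))$.

It remains to treat $S^*$. On the second half, $Z_{ij}$ has density at most $C\tau^{-2}$, so $N^{-3}ES^*\le C\ell/(N\tau^2)\le C$. On the first half, let $\sigma=\sigma(t)=\tau(2t/\tau)^{9/10}$ and $R^2=\sigma^2+|Y_{ij}|^2$. Given $Y$, the Gaussian density of $Z_{ij}$ is at most $C\sigma^2R^{-4}$ on $B(0,R/4)$. Hence
\[
E\big[(|Z_{ij}|\vee e^{-2\ell})^{-2}\,\big|\,Y\big]\le\frac{C\ell}{\sigma^2+|Y_{ij}|^2}.
\]
The sum over $j$ is at most $C\ell M_i(Y)/\sigma$, and $\int_0^{\tau/2}dt/\sigma(t)=5$. Lemma \ref{lem:max} gives
\[
N^{-3}E\int_0^{\tau/2}S^*dt\le C\,\frac\ell N\,H_N(Y)^{1/2}\le C\tau\big(H_N(Y)+1\big).\qedhere
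\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
The diffeomorphism $S(x)=x+sb(x)$ changes distances by a factor $1+O(s)$. This takes care of the pair terms. In a triangle, let $x$ be the vertex opposite the longest side. For $p=y-x$ and $p=z-x$ we have $S(x+p)-S(x)=DS(x)p+O(s\min(|p|,|p|^2))$. So the new area is at most $1+O(s)$ times the old one, plus $O(s|x-y||x-z||y-z|)$. Hence
\[
c(Sx,Sy,Sz)^2\le(1+O(s))\,c(x,y,z)^2+O(s).
\]
Finally, $\tilde\psi(Sx_1,\ldots,Sx_N)=\psi(x)\prod_i\det DS(x_i)^{-1/2}$. This gives $\|\nabla\tilde\psi\|_2\le(1+O(s))\|\nabla\psi\|_2+O(s\sqrt N)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:initial}}\label{sec:initial}
By \eqref{eq:lyap}, localization, \eqref{eq:Elower} and Fatou's lemma,
\[
\omega_N(t)\doteq E\int_0^tD_N(X)\,ds\le\sE_N(x^N)-E\sE_N(X(t))\le C .
\]
From \eqref{eq:model} we also have
\begin{equation}\label{eq:displ}
E|X(t)-x^N|_N^2\le2t\,\omega_N(t)+4\eps^2t .
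\end{equation}
Since $\sE^\sigma$ is Lipschitz, \eqref{eq:Elower} and Condition \ref{cond:init} give
\[
\limsup_N\sup_{t\le h}\big(\sE_N(x^N)-E\sE_N(X(t))\big)\le\sE(\mu_0)-\sE^\sigma(\mu_0)+C_\sigma\sqrt h .
\]
The left side therefore tends to $0$ with $h$, and so does $\limsup_N\omega_N(h)$. This proves the second and third assertions for any $t_0\le h$.

For the first we use the principle that finite path entropy controls Fisher information \cite{Fol}, in the following form. Let $B(t,x)$ be a smooth compactly supported vector field on $(\R^2)^N$, and put $Q=\frac12\dv B-|B|^2/(2\eps^2)$. Integration by parts shows that $\frac{\eps^2}2\Delta+Q\le0$ on $L^2(dx)$. Let $G(y)=\exp(-|y-x^N|^2/(\eps^2h))$. Under $P^0$ the density of $X(h/2)$ is $(\pi\eps^2h)^{-N}G$. Hence
\[
E^0\Big[e^{\int_{h/2}^hQ(t,X(t))dt}G(X(h))\Big]\le(\pi\eps^2h)^{-N}\|G\|_2^2\le1 .
\]
The relative entropy of $P$ with respect to $P^0$ on $[0,h]$ is $a_N\omega_N(h)/2$. The entropy inequality and \eqref{eq:displ} give
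\[
E\int_{h/2}^h\big(\eps^2\dv B-|B|^2\big)(t,X(t))\,dt\le N\big(5\omega_N(h)+8\eps^2\big).
\]
Let $\psi_t^2$ be the density of $X(t)$. By the variational formula for Fisher information, the supremum of the left side over $B$ is $\eps^4\int_{h/2}^h\|\nabla\psi_t\|_2^2dt$. So $\int_{h/2}^hH_N(X(t))dt\le6\omega_N(h)+8\eps^2$. Choose $t_0$ at which the integrand is at most its average. \hfill\qed

\appendix
\section{}

\subsection{Proof of Lemma \ref{lem:max}}
Let $y$ consist of $n$ points in $B(z,r)$. Then $\sum_i(y_i-z)\cdot\sum_{j\ne i}k(y_{ij})=n(n-1)/2$, and so
\begin{equation}\label{eq:virial}
U(y)\ge\frac{n(n-1)^2}{4r^2}.
\end{equation}

For $q\in\mathbb Z$ let $\Omega_q=\{i:M_i>2^q\}$ and $A_q=\Omega_q\setminus\Omega_{q+1}$. For $i\in A_q$ choose a disc $B(x_i,r)$ that contains more than $2^qr$ other points. Every point of this disc has its index in $\Omega_{q-1}$. Select disjoint discs $B_a$ of this kind, with radii $r_a$, whose threefold enlargements cover the points of $A_q$. Then $\sum_ar_a\le2^{-q}\#\Omega_{q-1}$.

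Partition $A_q$ into sets $S_a$ whose points lie in $3B_a$, and let $u_q=\sum_a(\#S_a)^3r_a^{-2}$. If $\#S_a\ge2$, its term is at most $CU((x_i)_{i\in S_a})$ by \eqref{eq:virial}. If $S_a=\{i\}$, then another point lies within $4r_a$ of $x_i$, and the term is at most $16\sum_{j\ne i}|x_{ij}|^{-2}$. The sets $S_a$ are disjoint, also for different $q$. So \eqref{eq:U} gives $\sum_qu_q\le CU(x)$.

By H\"older's inequality, $4^q\#A_q\le u_q^{1/3}(4^q\#\Omega_{q-1})^{2/3}$. Summing over $q$ and using H\"older's inequality again,
\[
\sum_iM_i^2\le CU(x)^{1/3}\Big(\sum_iM_i^2\Big)^{2/3}.
\]
This is the first claim.

For the second, take a continuous $\phi$ with $1_{B(0,1)}\le\phi\le1_{B(0,2)}$ and a finite set of radii. The function $m(x,\nu)=\max_rr^{-1}\int\phi((y-x)/r)\nu(dy)$ is bounded and jointly continuous. It satisfies $m(y_i,\mu_y)\le2M_i(y)/N+O(1/N)$. Square, average over $i$ and let $N\to\infty$. Then let the set of radii increase to the positive rationals. \hfill\qed

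\subsection{Proof of Lemma \ref{lem:blur}}
For all $\varrho>0$ we have
\begin{equation}\label{eq:sums}
\#\{j\ne i:|x_{ij}|\le\varrho\}\le\varrho M_i,\qquad\sum_{j:|x_{ij}|\ge\varrho}|x_{ij}|^{-2}\le\frac{2M_i}\varrho,\qquad\sum_{j\ne i}\log^+\frac\varrho{|x_{ij}|}\le\varrho M_i .
\end{equation}
Call a pair $\{i,j\}$ \emph{close} if $\varrho_i+\varrho_j>|x_{ij}|/2$. By \eqref{eq:perturb} and \eqref{eq:sums}, the triples with no close pair contribute at most $CU(x)+C\sum_iM_i^2$.

In any other triple of distinct indices, let $i$ have the largest radius among the indices that belong to a close pair. Let $\{i,j\}$ be close, and let $l$ be the third index. Then $|x_{ij}|<4\varrho_i$.

Suppose first that $|x_{il}|\ge4\varrho_i$. Then $\{i,l\}$ is not close, so $c(Z_i,Z_j,Z_l)\le4/|x_{il}|$. By \eqref{eq:sums}, the sum of $c^2$ over such $j$ and $l$ is at most $CM_i^2$.

Suppose next that $|x_{il}|<4\varrho_i$. Integrating the bound $c\le2/(|Z_{ij}|\vee|Z_{jl}|)$ in $Z_i$ gives
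\[
Ec(Z_i,Z_j,Z_l)^2\le\frac C{\varrho_i^2}\Big(1+E\log^+\frac{\varrho_i}{|Z_{jl}|}\Big)\le\frac {C'}{\varrho_i^2}\Big(1+\log^+\frac{\varrho_i}{|x_{jl}|}\Big).
\]
The last step uses $E\log^+(|x_{jl}|/|Z_{jl}|)\le C$. Indeed, if $\{j,l\}$ is not close then $|Z_{jl}|\ge|x_{jl}|/2$. If it is close, then $Z_{jl}$ has density at most $48|x_{jl}|^{-2}$. By \eqref{eq:sums}, the sum over such $j$ and $l$ is at most
\[
CM_i^2+\frac C{\varrho_i}\sum_{j\ne i:\,|x_{ij}|\le4\varrho_i}M_j\le CM_i^2+CM_iM_i^*.
\]
Here $M_i^*$ is the largest average of the numbers $M_j$ over a disc centered at $x_i$. The centered maximal operator of any Radon measure is bounded on $L^2$ with a universal constant \cite[Theorem 2.19]{Mat}. So $\sum_i(M_i^*)^2\le C\sum_iM_i^2$, and Lemma \ref{lem:max} completes the proof. \hfill\qed

\subsection{Proof of Lemma \ref{lem:tangent}}
The claim is trivial where $\theta_\nu=0$, and $\theta_\nu<\infty$ a.e. On $A=\{1/q<\theta_\nu<q\}$ the measures $\nu$ and $\sH^1$ are comparable \cite[Theorem 6.9]{Mat}. Hence $\sH^1(A)<\infty$ and $c^2(\sH^1|_A)<\infty$.

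The David--L\'eger theorem \cite{Leg} states that a Borel set with these two properties is rectifiable. So $\nu|_A$ is a bounded density times length measure on a rectifiable set. At almost every point its blow-ups converge to a multiple of length measure on a line \cite[Chapters 15 and 16]{Mat}. By differentiation of measures, $\nu(B(x,r)\setminus A)=o(r)$ for $\nu$-a.e.\ $x\in A$. Thus $\nu$ has the same blow-ups, and the multiple is $\theta_\nu(x)$. Let $q\to\infty$. \hfill\qed

\end{document}
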